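\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Irregular connections without sectors]{The $L^2$ Poincar\'e lemma and harmonic metrics for irregular connections, without sectors}
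\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of C.~Sabbah on meromorphic connections over a compact Riemann surface: the $L^2$ complex computes the de~Rham complex of the minimal extension, and an irreducible connection carries a harmonic metric with the same $L^2$ complex. The irregular part is handled by a single contraction, obtained from a flow. We use neither sectorial asymptotic expansions nor the theorems of Zucker and Simpson.
\end{abstract}

\maketitle

\section{Statement of the results}\label{sec:statement}

Throughout, $X$ is a compact Riemann surface, which we may take connected, $D$ is a finite subset and $X^*=X\setminus D$. We consider a locally free $\cO_X[*D]$-module $\cM$ of finite rank with a connection $\nabla$, whose singularities are arbitrary. Its \emph{minimal extension} $\cM_{\min}$ is the $\cD_X$-submodule characterized by two conditions: $\cM_{\min}[*D]=\cM$, and no nonzero quotient of $\cM_{\min}$ is supported on $D$. The de~Rham complex $\DR(\cM_{\min})$ is $\nabla:\cM_{\min}\to\Omega^1_X\otimes\cM_{\min}$, in degrees $0$ and $1$. We also write $\nabla$ for the flat $C^\infty$ connection on $\cM_{|X^*}$.

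Give $X^*$ a complete metric equivalent to the Poincar\'e metric near each puncture. A hermitian metric $k$ on $\cM_{|X^*}$ then defines a complex of sheaves $\cL^\bullet_{(2)}(\cM)$ on $X$. Its sections on an open set $V$ are the $\cM$-valued forms $\omega$ on $V\setminus D$ such that $\omega$ and the current $\nabla\omega$ are $L^2$ on each compact subset of $V$. Mutually bounded metrics give the same complex.

If $K$ is the matrix of $k$ in a flat local frame, the \emph{tension} of $k$ is the endomorphism
\[
\tau_k=\Div(K^{-1}dK),
\]
the divergence being taken for a fixed smooth conformal metric on the compact surface $X$. Up to a constant factor, this is the contraction of the pseudo-curvature of \cite{Simpson90}. The metric $k$ is \emph{harmonic} if $\tau_k=0$.

For regular singularities, harmonic metrics are due to Simpson \cite{Simpson90} and the computation of the $L^2$ complex to Zucker \cite{Zucker}. Building on both results, Sabbah \cite{Sabbah99} treated arbitrary singularities. His proof works on the real blow-up of $X$. It lifts the formal decomposition to sectors, solves $\nabla u=\omega$ there by Hardy inequalities which depend on the position of the sector, and glues the results in the derived category. Mochizuki \cite[chap.~5]{Mochizuki11} extended the computation to filtered $\lambda$-flat bundles, again by means of sectorial analysis. Biquard and Boalch \cite{BB} avoid the Stokes phenomenon in constructing harmonic metrics, by working in weighted Sobolev spaces under a semisimplicity assumption on the polar part.

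In \S\ref{sec:metric} we truncate the formal decomposition to obtain a metric $k$ such that
\begin{enumerate}[(a)]
\item the matrix of $k$ in a meromorphic frame, and its inverse, have moderate growth along $D$;
\item the tension $\tau_k$ is bounded and has trace zero.
\end{enumerate}
This metric and that of \cite{Sabbah99} are mutually bounded (\S\ref{subsec:compare}). The following statements are therefore exactly Sabbah's two theorems.

\begin{theorem}\label{th:harmonic}
If $(\cM,\nabla)$ is irreducible, then $\cM_{|X^*}$ has a harmonic metric which is mutually bounded with $k$.
\end{theorem}

\begin{theorem}[$L^2$ Poincar\'e lemma]\label{th:poincare}
For every $(\cM,\nabla)$, the complexes $\cL^\bullet_{(2)}(\cM)$ and $\DR(\cM_{\min})$ have a common subcomplex whose inclusion in each of them is a quasi-isomorphism. In particular they are isomorphic in the derived category.
\end{theorem}

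The idea for theorem \ref{th:poincare} is to solve $\nabla u=\omega$ only \emph{up to an error vanishing to high order} at the puncture. This weaker problem depends on a finite jet of $\nabla$, so it can be treated in the formal model, on a whole punctured disc. For the connection $d+d\varphi$, transport along a flow which decreases $\varphi$ by $1$ is homotopic to the identity and has norm close to $e^{-1}$. A geometric series then solves the problem. The remaining error is made holomorphic by the ordinary Cauchy kernel.

Theorem \ref{th:harmonic} is deduced, independently, from (a), (b) and the Dirichlet problem. This requires no curvature estimate, no theory of acceptable bundles and no notion of stability.

\begin{remarks}
\begin{enumerate}
\item Several ingredients are borrowed. The model metric is that of \cite[\S5]{Simpson90} and \cite{Sabbah99}, and working with a finite jet of the connection is in the spirit of \cite{BB}. Comparison with a holomorphic subcomplex, and the use of Fourier series and Hardy's inequality in the regular case, come from \cite{Zucker}; we organize the latter with a homotopy in the manner of Kostant \cite{Kostant}. Computing de~Rham cohomology with lattices goes back to Deligne \cite{Deligne}. Contracting flows are a known tool in $L^p$ cohomology \cite{Pansu}. In \S\ref{sec:harmonic} we follow the scheme of Uhlenbeck--Yau and Simpson \cite{UY,Simpson88}, with the exhaustion by Dirichlet problems of \cite{Mochizuki20,WZ}; see also \cite{CJY}. To our knowledge, the reduction just described and its solution by a flow have not been used for theorem \ref{th:poincare} before.
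\item The Lefschetz isomorphism between $\mathbf H^0$ and $\mathbf H^2$ of $\DR(\cM_{\min})$, obtained as a corollary in \cite{Sabbah99}, can be seen directly. The first space is $\Hom_{\cD}(\cO_X,\cM_{\min})$, and by Poincar\'e duality the second is dual to $\Hom_{\cD}(\cM_{\min},\cO_X)$. If $\cM$ is irreducible, then $\cM_{\min}$ is simple. So both spaces vanish unless $\cM_{\min}\simeq\cO_X$, where the result is clear.
\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{subsec:formal}
Near a point of $D$ we use a coordinate $z=e^{-s+i\theta}$ on a small disc $U$, on which $s\geq1$. The Poincar\'e metric of the punctured disc $U^*$ is $(ds^2+d\theta^2)/s^2$. It has finite area and is preserved by the ramifications $\rho_q:z\mapsto z^q$.

On $\CC^n$, with its standard hermitian basis $e_1,\dots,e_n$, put
\[
Ye_j=\sqrt{j(n-j)}\,e_{j+1},\qquad We_j=w_je_j,\qquad w_j=n+1-2j.
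\]
Then $[Y^*,Y]=W$ and $s^{W/2}Ys^{-W/2}=Y/s$. A \emph{block} is the module $\cB=\cO_U[1/z]^n$ with a connection
\begin{equation}\label{eq:block}
\nabla=d+d\varphi+(\alpha+Y)\frac{dz}{z},\qquad\varphi\in z^{-1}\CC[z^{-1}],\quad\alpha\in\CC.
\end{equation}
We use the formal Turrittin--Levelt theorem in the following form (\cite[cor.~3.3]{Sabbah08}, with the regular factors put in Jordan form): \emph{there are a finite direct sum $\cM^{\el}=\bigoplus_i\rho_{q_i*}\cB_i$ of direct images of blocks and an isomorphism of connections}
\[
\widehat\lambda:\CC(\!(z)\!)\otimes\cM^{\el}\longrightarrow\CC(\!(z)\!)\otimes\cM.
\]

\subsection{}
A \emph{lattice} is a locally free $\cO_X$-submodule $\Lambda\subset\cM$ with $\Lambda[*D]=\cM$. Every small enough lattice lies in $\cM_{\min}$. For such a lattice, define a complex $\cK^\bullet$ by
\[
\cK^1=\Omega^1_X\otimes\Lambda,\qquad\cK^0=\{m\in\cM\mid\nabla m\in\cK^1\}.
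\]

\begin{lemma}\label{lem:lattice}
The complex $\cK^\bullet$ is contained in $\DR(\cM_{\min})$, and the inclusion is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The two complexes agree on $X^*$, so consider germs at a point of $D$. Each element $m$ of $\cM/\cM_{\min}$ is killed by some $z^j$. If also $\partial_zm=0$, then $jz^{j-1}m=0$, and $m=0$ by induction. Thus $\partial_z$ is injective on $\cM/\cM_{\min}$, which gives $\cK^0\subset\cM_{\min}$.

The quotient complex is $\partial_z:\cM_{\min}/\cK^0\to\cM_{\min}/\Lambda$. This map is injective by definition of $\cK^0$. It is surjective because $\cM_{\min}=\cD\Lambda$ by minimality, and $\cD=\cO+\partial_z\cD$.
\end{proof}

\subsection{}\label{subsec:facts}
Besides standard distribution theory and potential theory, we use the classical facts below. The last two serve only for theorem \ref{th:harmonic}.
\begin{enumerate}[(A)]
\item \emph{Hardy's inequality} \cite[th.~330]{HLP}. If $m\neq1$, every $f\in L^2([s_0,\infty[,s^mds)$, $s_0>0$, has a primitive in $L^2([s_0,\infty[,s^{m-2}ds)$.
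\item \emph{The Cauchy transform.} If $f$ is $L^2$ for Lebesgue measure near $0\in\CC$, then $f=\partial_{\bar z}v$ near $0$ for some $v$ in the Sobolev space $H^1$.
\item \emph{The Dirichlet problem} (\cite{Hamilton}; for flat bundles see \cite[\S3]{WZ}). On a flat bundle over a compact connected surface with nonempty smooth boundary, every smooth metric given along the boundary extends to a harmonic metric, smooth up to the boundary.
\item \emph{Interior estimates} (\cite{Cheng} and elliptic regularity). A sequence of harmonic metrics which are, locally and uniformly, mutually bounded with a fixed metric has a subsequence converging in $C^\infty_{\mathrm{loc}}$.
\end{enumerate}

\section{Construction of the metric $k$}\label{sec:metric}

\subsection{}\label{subsec:blockmetric}
Consider the block \eqref{eq:block}. The change of frame $u\mapsto v=|z|^{\alpha+Y}u$ turns its connection into
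\begin{equation}\label{eq:radial}
\nabla=d+d\varphi+i(\alpha+Y)\,d\theta.
\end{equation}
We call this the \emph{radial frame}, and we give the block the metric whose matrix in the radial frame is $s^W$. Since $s^{W/2}e^{-sY}=e^{-Y}s^{W/2}$, this metric is mutually bounded with the one which is diagonal in the original frame, with
\begin{equation}\label{eq:diagonal}
|e_j|^2=|z|^{2\re\alpha}s^{w_j}.
\end{equation}

The metric is harmonic. Indeed, its matrix in a flat frame is
\begin{equation}\label{eq:flat}
K=e^{2(\theta\im\alpha-\re\varphi)}\,e^{i\theta Y^*}s^We^{-i\theta Y}.
\end{equation}
The scalar factor has harmonic logarithm and can be omitted. What is left gives
\[
K^{-1}dK=e^{i\theta Y}\Bigl(\frac Ws\,ds+i\Bigl(\frac{Y^*}{s^2}-Y\Bigr)d\theta\Bigr)e^{-i\theta Y},
\]
whose divergence is a multiple of a conjugate of $-W+[Y^*,Y]=0$.

The fibres of $\cM^{\el}$ are direct sums of fibres of blocks. Taking orthogonal sums, we get a harmonic metric $k^{\el}$ on $\cM^{\el}_{|U^*}$. Its matrix in a meromorphic frame, the inverse matrix and their derivatives have moderate growth.

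\subsection{}\label{subsec:truncate}
Write $\widehat\lambda$ as a matrix in meromorphic frames and let $\lambda_m$ be its truncation at order $m$. We have $\widehat\lambda^{-1}\lambda_m=1+O(z^{m-c})$, with $c$ independent of $m$. So, for large $m$, the map $\lambda_m$ identifies the meromorphic bundles $\cM^{\el}$ and $\cM$ near $0$, and the metrics on $\cM$ obtained in this way from $k^{\el}$ are all mutually bounded. For any given $N$, if $m$ is large enough, we have under this identification
\begin{equation}\label{eq:B}
\nabla=\nabla^{\el}+B,\qquad|B|=O(|z|^N),
\end{equation}
where $B$ is a matrix of holomorphic $1$-forms, measured with $k^{\el}$ and the Poincar\'e metric.

\subsection{}
Fix a large $m$ at each puncture and extend these local metrics to a smooth metric $k'$ on $\cM_{|X^*}$. It satisfies (a). In a frame where the connection is $d+A$ and the metric has matrix $K$, the tension is
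\[
\Div a+\sum_j[A_j,a_j],\qquad a=K^{-1}dK-A-K^{-1}\,{}^t\!\bar A\,K,
\]
where $j$ runs over an orthonormal basis of the tangent plane. This expression vanishes for $\nabla^{\el}$, and all its ingredients have moderate growth. Hence $\tau_{k'}$ is bounded if $m$ is large.

Next, $\tr\tau_{k'}$ is the divergence of the global $1$-form $\tr a$. For a block, \eqref{eq:flat} gives $\tr a=2n\,d(\theta\im\alpha-\re\varphi)$, which has zero flux through the circles $|z|=\varepsilon$. The same then holds for $\cM^{\el}$. The term $B$ adds $-2\re\tr B$, whose flux tends to $0$ with $\varepsilon$. By Stokes' formula, $\int_X\tr\tau_{k'}=0$. We can therefore solve $\Delta f=\tr\tau_{k'}/\operatorname{rk}\cM$ on $X$, with $f$ continuous on $X$ and smooth on $X^*$. The metric $k=e^{-f}k'$ satisfies (a) and (b), and is mutually bounded with $k'$.

\subsection{}\label{subsec:compare}
This paragraph only serves to identify our statements with those of \cite{Sabbah99}. Up to bounded factors, both $k$ and the metric of \cite[\S3]{Sabbah99} have the following description after a common ramification. One takes a formal isomorphism from a sum of blocks to $\cM$, and transports the metric \eqref{eq:diagonal} by a map which agrees with it to high order. It is thus enough to show that a formal morphism $F$ from a block $(\varphi,\alpha,n)$ to a block $(\varphi',\alpha',n')$ is convergent and bounded.

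If $F=\sum F_\nu z^\nu\neq0$, the leading term of the equation $\nabla F=0$ forces $\varphi=\varphi'$. The equation then reads $(\nu+\alpha'-\alpha)F_\nu=F_\nu Y-Y'F_\nu$. By nilpotency, $F=z^{\alpha-\alpha'}C$ with $C$ constant and $CY=Y'C$. So $Ce_j$ lies in the image of $Y'^{\,j-1}$ and in the kernel of $Y'^{\,n+1-j}$. It only involves vectors $e'_l$ with $l\geq j$ and $l\geq j+n'-n$, and these satisfy $w'_l\leq w_j$. Hence $F$ is bounded.

\section{Proof of theorem \ref{th:poincare} (first part)}\label{sec:first}

Let $L^2_N$ be the space of germs at $0$ of bundle-valued forms $\omega$ on $U^*$ such that $|z|^{-N}\omega$ is square integrable, and put $L^2=L^2_0$. On a fixed disc, $\|\cdot\|_N$ denotes the corresponding norm.

\begin{proposition}\label{prop:model}
Let $N\geq1$ and let $\omega\in L^2$ be a form of degree $1$ or $2$ with values in a block, such that $\nabla\omega\in L^2_N$. Then there is $u\in L^2$ with $\omega-\nabla u\in L^2_N$.
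\end{proposition}

\subsection*{First case: $\varphi\neq0$}
We use the frame \eqref{eq:block} and the metric \eqref{eq:diagonal}, for which $Y$ is bounded. The holomorphic vector field $-\partial_z/\varphi'$ vanishes at $0$ to order at least $2$. Its real-time flow $f_t$ is therefore defined on a small disc for $0\leq t\leq1$, and satisfies
\[
f_t(z)=z+O(z^2)\quad\text{uniformly in }t,\qquad\varphi\circ f_t=\varphi-t.
\]
Let $\xi$ be the real vector field generating the flow. It is bounded for the Poincar\'e metric. Locally $\nabla=\gamma^{-1}\circ d\circ\gamma$ with $\gamma=e^\varphi z^{\alpha+Y}$. Hence the operator
\[
T_t=\gamma^{-1}\circ f_t^*\circ\gamma=e^{-t}\,\bigl(f_t(z)/z\bigr)^{\alpha+Y}f_t^*,
\]
which is single-valued, commutes with $\nabla$. Cartan's homotopy formula gives
\begin{equation}\label{eq:cartan}
1-T_1=\nabla R+R\nabla,\qquad R=-\int_0^1\iota_\xi T_t\,dt.
\end{equation}
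As $z\to0$, the matrix $(f_t(z)/z)^{\alpha+Y}$ tends to the identity, and $f_t$ changes $|z|$, $s$ and the Poincar\'e metric by factors tending to $1$. It follows that $R$ preserves $L^2$ and $L^2_N$. Since $e^{-1}<1/2$, it also follows that $\chi T_1$ has norm at most $1/2$ for both $\|\cdot\|_0$ and $\|\cdot\|_N$, if $0\leq\chi\leq1$ is a cut-off function which equals $1$ near $0$ and has small enough support.

Shrink $U$ so that $\|\omega\|_0$ and $\|\nabla\omega\|_N$ are finite on $U^*$, and choose such a $\chi$ with support well inside $U$. Let $E$ be the Banach space of forms $\sigma$ on $U^*$, of the same degree as $\omega$, for which $\|\sigma\|_0+\varepsilon\|\nabla\sigma\|_N$ is finite. We have
\[
\nabla(\chi T_1\sigma)=\chi T_1\nabla\sigma+d\chi\wedge T_1\sigma,
\]
and $\|d\chi\wedge T_1\sigma\|_N\leq C\|\sigma\|_0$ because $d\chi$ vanishes near $0$. So $\chi T_1$ is a contraction of $E$ when $\varepsilon C<1/2$. Put $\sigma=\sum_{j\geq0}(\chi T_1)^j\omega\in E$. Near $0$, formula \eqref{eq:cartan} gives
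\[
\omega=(1-T_1)\sigma=\nabla(R\sigma)+R(\nabla\sigma),
\]
with $R\sigma\in L^2$ and $R(\nabla\sigma)\in L^2_N$.

\subsection*{Second case: $\varphi=0$}
We use the radial frame, whose vectors we again denote by $e_j$. A coefficient $fe_j$ of a $p$-form, written with $ds$ and $d\theta$, contributes
\begin{equation}\label{eq:weights}
\iint|f|^2s^{w_j+2p-2}\,ds\,d\theta
\end{equation}
to the squared norm. By \eqref{eq:radial}, $\nabla=ds\wedge\partial_s+d\theta\wedge P$, where $P$ acts on the Fourier mode $e^{i\nu\theta}$ as $i(\nu+\alpha+Y)$.

Define $Q$ mode by mode. If $\nu+\alpha\neq0$, let $Q=P^{-1}$. If $\nu+\alpha=0$, let $Qe_1=0$ and $QPe_j=e_j$ for $j<n$. These matrices are bounded uniformly in $\nu$, do not depend on $s$, and raise the weights $w_j$ by at most $2$. For $\omega=\omega'+d\theta\wedge\omega''$, with $\omega'$ and $\omega''$ free of $d\theta$, put $R\omega=Q\omega''$. As $R$ lowers the degree by $1$, it preserves $L^2$ and $L^2_N$, by \eqref{eq:weights}. Moreover
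\[
\omega=\nabla R\omega+R\nabla\omega+\Pi\omega,\qquad\Pi\omega=(1-QP)\omega'+d\theta\wedge(1-PQ)\omega''.
\]
If $\alpha\notin\ZZ$, then $\Pi=0$ and we are done. Otherwise $1-QP$ and $1-PQ$ are the projections on $e^{-i\alpha\theta}e_n$ and $e^{-i\alpha\theta}e_1$ respectively. Thus $\Pi$ preserves $L^2$ and $L^2_N$. It also commutes with $\nabla$, so we may replace $\omega$ by $\Pi\omega$. Omitting the factor $e^{-i\alpha\theta}$, we are left with
\[
\omega=f(s)\,ds\,e_n+g(s)\,d\theta\,e_1\qquad\text{or}\qquad\omega=f(s)\,ds\wedge d\theta\,e_1.
\]

Here $f\in L^2(s^mds)$, with $m=1-n$ in degree $1$ and $m=n+1$ in degree $2$. In both cases $m\neq1$. If $F$ is the primitive of $f$ given by (A), then $Fe_n$, respectively $F\,d\theta\,e_1$, lies in $L^2$ and its differential is the term containing $f$.

It remains to see that $g\,d\theta\,e_1\in L^2_N$. The assumption on $\nabla\omega$ says that $G=e^{Ns}g'$ lies in $L^2(s^{n+1}ds)$. So $g$ has a limit at infinity, which is $0$ because $g\in L^2(s^{n-1}ds)$. Hence
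\[
e^{Ns}g(s)=-\int_0^\infty e^{-Nx}G(s+x)\,dx.
\]
By Minkowski's inequality this function lies in $L^2(s^{n+1}ds)\subset L^2(s^{n-1}ds)$. The proposition is proved.\qed

\section{Proof of theorem \ref{th:poincare} (continued)}\label{sec:continued}

\subsection{}\label{subsec:transfer}
A form with values in $\rho_{q*}\cB$ is the same thing as a form on the covering with values in $\cB$, and $L^2_N$ corresponds to $L^2_{qN}$. So proposition \ref{prop:model} holds for $\cM^{\el}$. Given $N$, choose the identification of \S\ref{subsec:truncate} so that \eqref{eq:B} holds. Then $\nabla-\nabla^{\el}$ maps $L^2$ into $L^2_N$, and neither the hypothesis nor the conclusion of the proposition distinguishes $\nabla$ from $\nabla^{\el}$. Therefore:

\smallskip
\emph{For every $N$, each class of positive degree in the cohomology of the germ $\cL^\bullet_{(2)}(\cM)_0$ has a representative in $L^2_N$.}

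\subsection{}
Choose a lattice $\Lambda\subset\cM_{\min}$ whose sections have norm $O(|z|)$ at each puncture. Let us say that a form \emph{has $L^2$ coefficients in $\Lambda$} if its coefficients, with respect to $dz$, $d\bar z$ and a frame of $\Lambda$, are $L^2$ for Lebesgue measure. Such a form belongs to $L^2$. In particular $\cK^1\subset\cL^1_{(2)}(\cM)$. Since $U^*$ has finite area, the next lemma shows that $\cK^0\subset\cL^0_{(2)}(\cM)$.

\begin{lemma}\label{lem:bounded}
Every germ $m\in\cK^0$ at a puncture has bounded norm.
\end{lemma}

\begin{proof}
For a meromorphic section put $\ord m=\lim_{z\to0}\log|m|/\log|z|$. Consider first a block and a section $m=z^\nu v+\cdots$ with $v\neq0$, so that $\ord m=\nu+\re\alpha$. If $\varphi\neq0$, the leading term of $z\nabla_{\partial_z}m$ is that of $z\varphi'z^\nu v$. If $\varphi=0$, its coefficient of $z^\nu$ is $(\nu+\alpha+Y)v$. This vanishes only if $\nu=-\alpha$ and $v\in\CC e_n$, and then $m$ is bounded because $w_n\leq0$. Thus, for an unbounded section of a block,
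\begin{equation}\label{eq:order}
\ord(z\nabla^{\el}_{\partial_z}m)\leq\ord m\leq0.
\end{equation}
This extends to $\cM^{\el}$: a direct image by $\rho_q$ divides orders by $q$, and an unbounded section of a direct sum has an unbounded component of the same order.

Now use \eqref{eq:B} with $N=1$. If $m\in\cK^0$ were unbounded, both terms on the right of
\[
z\nabla^{\el}_{\partial_z}m=z\nabla_{\partial_z}m-B(z\partial_z)m
\]
would have order $>\ord m$, contradicting \eqref{eq:order}.
\end{proof}

\subsection{}
By lemma \ref{lem:lattice}, it remains to prove that $\cK^\bullet\subset\cL^\bullet_{(2)}(\cM)$ is a quasi-isomorphism. We consider germs at a puncture. At a point of $X^*$ the same argument applies, with $\Lambda'=\Lambda$ and without \S\ref{subsec:transfer}.

Let $u\in L^2$ be a section with $\nabla u\in\cK^1$. Then $u$ is holomorphic on $U^*$, hence meromorphic by (a), so $u\in\cK^0$. This gives bijectivity on $H^0$ and injectivity on $H^1$.

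Choose a lattice $\Lambda'\subset\Lambda$ with $\nabla\Lambda'\subset\Omega^1\otimes\Lambda$. By (a), there is an $N$ such that every form in $L^2_N$ has $L^2$ coefficients in $\Lambda'$. Represent a given class of positive degree by $\omega\in L^2_N$.

If $\omega$ has degree $2$, then (B) gives a section $v$ with $H^1$ coefficients in $\Lambda'$ such that $\omega=\bar\partial(v\,dz)=\nabla(v\,dz)$. So $H^2=0$.

If $\omega$ has degree $1$, then (B) gives a section $v$ with $H^1$ coefficients in $\Lambda'$ such that $\bar\partial v=\omega^{0,1}$. Both $v$ and $\nabla v$ have $L^2$ coefficients in $\Lambda$, so $v\in\cL^0_{(2)}(\cM)$. The form $\omega-\nabla v$ is closed and of type $(1,0)$, hence holomorphic on $U^*$. As it has $L^2$ coefficients in $\Lambda$, it belongs to $\cK^1$. This gives surjectivity on $H^1$.\qed

\section{Proof of theorem \ref{th:harmonic}}\label{sec:harmonic}

When $D$ is empty, the statement is the theorem of Donaldson and Corlette \cite{Donaldson,Corlette}, so we assume $D\neq\varnothing$. In this section $n$ is the rank of $\cM$. We use the smooth metric of $X$, with Laplacian $\Delta=\Div d$. Adjoints and Hilbert--Schmidt norms refer to $k$.

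\subsection{}
The following identities are variants of standard ones (compare \cite[\S2]{WZ}).

\begin{lemma}\label{lem:identity}
Let $k$ be a metric on a flat bundle.
\begin{enumerate}
\item If $h$ is a harmonic metric, $g=h^{-1}k$ and $p=g/\tr g$, then
\[
\Delta\log\tr g=|p^{-1/2}\nabla p|^2+\tr(p\,\tau_k).
\]
\item If $\sigma\neq0$ is a flat local section and $\pi$ is the orthogonal projection on $\CC\sigma$, then
\[
\Delta\log|\sigma|^2=|\nabla\pi|^2+\tr(\pi\,\tau_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In a flat frame let $K$ and $H$ be the matrices of $k$ and $h$, and put $a=K^{-1}dK$, $b=H^{-1}dH$. Products of $1$-forms below are contracted with the metric.

(1) We have $dg=ga-bg$. So $\eta=d\log\tr g$ equals $\tr(p(a-b))$, and $dp=pa-bp-\eta p$. Since $a^*=a$ and $b^*=p^{-1}bp$, we get $(dp)^*=(a-b-\eta)p$. Using $\Div b=0$ and $\tr dp=0$,
\[
\Div\eta-\tr(p\,\tau_k)=\tr\bigl(dp\,(a-b-\eta)\bigr)=\tr\bigl(dp\,(dp)^*p^{-1}\bigr)=|p^{-1/2}dp|^2.
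\]

(2) Here $d\log|\sigma|^2=\tr(\pi a)$ and $d\pi=\pi a(1-\pi)$, so $\tr(d\pi\,a)=|d\pi|^2$.
\end{proof}

\subsection{}
Exhaust $X^*$ by the complements $X_i$ of shrinking discs around $D$. By (C), there is a harmonic metric $h_i$ on $X_i$ equal to $k$ on $\partial X_i$. Put $g_i=h_i^{-1}k$, and extend it by the identity outside $X_i$. On $X_i$ we have $\Delta\log\det g_i=\tr\tau_k=0$, so $\det g_i=1$. For $0\leq r\leq n$ set
\[
u_{r,i}=\log\Bigl(\tr\ext^rg_i\Big/\binom nr\Bigr),\qquad p_{r,i}=\ext^rg_i\big/\tr\ext^rg_i.
\]
By the inequality of the means $u_{r,i}\geq0$, and $u_{r,i}=0$ on $\partial X_i$. Its outward normal derivative along $\partial X_i$ is therefore $\leq0$. On $\ext^r\cM$, the metric induced by $h_i$ is harmonic and the one induced by $k$ has bounded tension. Lemma \ref{lem:identity}(1) and Green's formula now give, with constants independent of $i$,
\begin{equation}\label{eq:energy}
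\int_{X_i}|p_{r,i}^{-1/2}\nabla p_{r,i}|^2\leq C,\qquad\Delta u_{r,i}\geq-C\quad\text{as distributions on }X.
\end{equation}
Let $\bar u_{r,i}$ be the mean of $u_{r,i}$ over $X$. Using the Green function of $X$, we obtain
\begin{equation}\label{eq:mean}
u_{r,i}\leq\bar u_{r,i}+C,\qquad\text{hence}\qquad\|u_{r,i}-\bar u_{r,i}\|_{L^1(X)}\leq C'.
\end{equation}

Suppose that $\bar u_{1,i}$ is bounded along a subsequence. Then $g_i$ is uniformly bounded, and so is $g_i^{-1}$ since $\det g_i=1$. By (D), a subsequence of $(h_i)$ converges to a harmonic metric mutually bounded with $k$, and the theorem follows. It remains to show that $\cM$ is reducible if $\bar u_{1,i}\to\infty$. We pass to subsequences freely.

\subsection{}
Let $\mu_1\geq\dots\geq\mu_n$ be the eigenvalues of $g_i$. The difference between $u_{r,i}$ and $\log(\mu_1\cdots\mu_r)$ is uniformly bounded. By \eqref{eq:mean}, each of the functions $\log(\mu_r/\mu_{r+1})$, $0<r<n$, stays at bounded $L^1$ distance from its mean. Their sum is $\log(\mu_1/\mu_n)\geq u_{1,i}$, so one of these means tends to $+\infty$. For this $r$, we have $\mu_{r+1}/\mu_r\to0$ in measure. Thus the distance from $p_i=p_{r,i}$ to the compact set of orthogonal projections on decomposable lines of $\ext^r\cM$ tends to $0$ in measure.

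Write $\nabla p_i=p_i^{1/2}F_i$ on $X_i$, and extend $F_i$ by $0$. By \eqref{eq:energy}, $F_i$ is bounded in $L^2(X^*)$. As $0\leq p_i\leq1$, the sequence $p_i$ is bounded in $H^1_{\mathrm{loc}}(X^*)$. We may assume that $F_i\to F$ weakly in $L^2$, and that $p_i\to\pi$ weakly in $H^1_{\mathrm{loc}}$ and almost everywhere. Then $\pi$ is almost everywhere the orthogonal projection on a decomposable line, and $\nabla\pi=\pi F$. Therefore
\[
\nabla\pi\in L^2(X^*),\qquad(1-\pi)\nabla\pi=0.
\]
In a flat frame, the second relation says that the image of $\pi$, an $H^1$ map to projective space, has zero differential. So this map is locally constant. The image of $\pi$ is thus a flat line bundle $L=\ext^rS$, where $S\subset\cM_{|X^*}$ is a flat subbundle of rank $r$.

\subsection{}
We show that $S$ is meromorphic at each puncture. Take a coordinate disc $U$ of diameter $<1$, and use its Euclidean metric. By lemma \ref{lem:identity}(2), the function $\psi=\Delta\log|\sigma|^2$, where $\sigma$ is any flat local generator of $L$, is integrable and bounded below on $U^*$. Its logarithmic potential
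\[
w(z)=\frac1{2\pi}\int_U\log|z-\zeta|\,\psi(\zeta)\,dA(\zeta)
\]
is therefore bounded above, and $\Delta w=\psi$. The metric $e^{-w}k$ on the holomorphic line bundle $L_{|U^*}$ has zero curvature. So $L_{|U^*}$ has a holomorphic generator $\sigma'$ with $e^{-w}|\sigma'|^2=|z|^{2\beta}$ for some real $\beta$. This section has moderate growth, and by (a) it is a meromorphic section of $\ext^r\cM$. The kernel of $\sigma'\wedge{}:\cM\to\ext^{r+1}\cM$ extends $S$ across the puncture. We obtain a meromorphic subbundle of $\cM$ of rank $r$, $0<r<n$, which is stable under $\nabla$. This contradicts irreducibility.\qed

\end{document}
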